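\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{On the Optimal Diversity-Multiplexing Tradeoff of Half-Duplex Cooperative Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the optimal diversity-multiplexing tradeoff (DMT) of half-duplex networks over delay-limited Rayleigh fading channels, when each node measures only its incoming channel gains. The result covers every network in which, of any two half-duplex nodes, one can reach the other. The topology, the numbers of antennas, the numbers of sources and destinations, and the rates are otherwise arbitrary, and each destination decodes all messages. This includes all connected networks of two-way links. It also includes the relay, common-message broadcast and multiple-access channels of Azarian, El Gamal and Schniter with multi-antenna nodes. We prove that the optimal DMT exists as a limit and equals the value of a finite-dimensional min-max problem with piecewise linear costs, which an algorithm builds from the network graph. Hence the DMT has finitely many algebraic pieces and can be computed exactly, although we do not obtain an efficient method. We also find a closed form for the cooperative multiple-access channel with $N$ single-antenna users and a cell site with $M\ge 3N^2$ antennas. There, the half-duplex constraint costs nothing up to multiplexing gain $(N-2)/(N-1)$ per user, and cooperation gains nothing beyond $(N-1)/N$.
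\end{abstract}

\section{Introduction}

Cooperation allows wireless nodes to obtain spatial diversity from each other's antennas \cite{LTW}. A basic question is how much of this gain survives when a node cannot transmit and receive at once. Azarian, El Gamal and Schniter \cite{AES} studied this question for the relay, cooperative broadcast and cooperative multiple-access channels, using the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}. They found optimal protocols in several single-antenna cases. Their open problems included multi-antenna nodes and asymmetric multiple access.

Since then, the optimal DMT has been found one family of networks at a time. Pawar, Avestimehr and Tse \cite{PAT} solved the single-antenna relay channel and its extension to non-interfering relays. Yuksel and Erkip \cite{YE} and Karmakar and Varanasi \cite{KV} treated one multi-antenna relay whose switching time may depend on all the gains. Sreeram, Birenjith and Kumar \cite{SBK} solved certain single-antenna parallel-path and layered networks. Kolte, \"Ozg\"ur and Diggavi \cite{KOD} solved a three-node and a four-node network under local channel knowledge, and recorded the general half-duplex problem as open.

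Coding is not the main obstacle, because quantize-map-and-forward (QMF) relaying \cite{ADT} comes within a constant gap of the cut-set bound. The difficulty is to evaluate that bound. It involves the determinants of many overlapping submatrices, and these can be small through cancellation while no individual link is weak. Moreover, the listen-transmit schedule is a function of part of the channel state, and this function has to be optimized. Our results are as follows.

\begin{enumerate}
\item For an arbitrary network, we show that QMF with a suitable channel-dependent schedule is optimal among all protocols (Theorem~\ref{t1}).

\item Our main result (Theorem~\ref{t2}) evaluates the resulting tradeoff for every network in which the knowledge of the half-duplex nodes is nested. The answer is a finite-dimensional min-max formula, and we give an algorithm that constructs it. The class includes the three channels of \cite{AES}, with a common message in the broadcast case, for any numbers of antennas and any rates. It also includes every connected network of two-way links, and every full-duplex network.

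\item For the cooperative multiple-access channel with a large cell-site array, we obtain the tradeoff in closed form (Theorem~\ref{t3}). The half-duplex constraint is free when the cell site has one antenna \cite{AES}. We show that this fails for an array, and we locate the rate at which the loss begins.
\end{enumerate}

We should say which ideas are borrowed. Theorem~\ref{t1} adapts the random mapping argument of \cite{ADT} and the half-duplex cut-set bound of \cite{OD}; see also \cite{LKEC}. Its three-node version under local knowledge appears in \cite{KOD}. The proof of Theorem~\ref{t2} uses dynamic programming and Laplace's method, together with two ideas from real geometry. The first is that volumes of semialgebraic families have tame asymptotics \cite{CLR} and can be estimated by simple inscribed sets \cite{MS}. The second is that logarithmic limits of semialgebraic sets are polyhedral \cite{AGS}. We prove the effective, conditional versions of these facts that the scheduling problem requires.

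We write $(z)^+=\max\{z,0\}$, take $\log$ to base $2$, and put $\lg z=\log z/\log\rho$, where $\rho$ is the signal-to-noise ratio. The symbols $\doteq$ and $\dot\le$ denote equality and inequality up to a factor $\rho^{o(1)}$.

Section~\ref{s2} gives the model. Sections~\ref{s3}, \ref{s4} and~\ref{s5} present the three results, and Section~\ref{s6} discusses their limits. All three theorems are proved in the Appendix.

\section{Background}\label{s2}

We make the following assumptions.

\begin{enumerate}
\item A network has a finite set $V$ of nodes, each with finitely many antennas. A \emph{link} is an ordered pair of antennas at different nodes, and the set $E$ of links is arbitrary. The link gains $h_e$ are independent $\mathcal{CN}(0,1)$ variables that stay fixed over a codeword. We collect them in a matrix $H$, with zeros where there is no link. Signals add at a receiving antenna, together with independent $\mathcal{CN}(0,1)$ noise.

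\item A specified set of nodes is half-duplex. At each symbol time, such a node is in one of two \emph{modes}: it listens, or it transmits. Every other node may do both. Nodes without incoming links or without outgoing links have no choice to make, and we do not count them as half-duplex.

\item Each source $v$ has an independent uniform message of rate $R_v=r_v\log\rho$, with $r_v>0$. Each destination must decode all messages, and some destination differs from some source. We write $\br=(r_v)$ and $\bR=\br\log\rho$.

\item Each node knows the gains of its incoming links. Its mode and input may be any measurable function of these gains, its message, its past observations and a common random seed. For every $H$, the expected energy per antenna and symbol, averaged over the codeword, is at most $\rho$.

\item There is no separate feedback channel. Nodes may describe gains to each other over the links of the network. In particular, a destination without outgoing links reveals nothing. As in \cite{AES}, codewords may be arbitrarily long.
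\end{enumerate}

We use the following definitions and facts.

\begin{enumerate}
\item Let $P_E^*(\rho)$ be the infimum, over all protocols and lengths, of the probability that some destination errs. The optimal DMT is
\[
d^*(\br)=\lim_{\rho\to\infty}-\lg P_E^*(\rho),
\]
when this limit exists.

\item A \emph{cut} is a set $\Omega\subset V$ that contains a source and omits a destination. Let $r(\Omega)$ and $R(\Omega)$ be the total multiplexing gain and rate of its sources. A \emph{state} $\sigma$ assigns a mode to every half-duplex node. Let $H_{\Omega,\sigma}$ be the submatrix of $H$ from the nodes in $\Omega$ that may transmit in state $\sigma$ to the nodes outside $\Omega$ that may listen. Put
\[
\Delta_{\Omega,\sigma}=\det\bigl(I+\rho H_{\Omega,\sigma}H_{\Omega,\sigma}^\dagger\bigr).
\]

\item A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities with rational coefficients. It is \emph{semilinear} if the polynomials can be taken of degree at most one. A function has either property if its graph does, so semilinear functions are piecewise linear.

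\item By the Tarski--Seidenberg theorem \cite{BPR}, a set defined from semialgebraic sets by quantifying over real variables is semialgebraic, and a description of it can be computed. The same holds for semilinear sets, by Fourier--Motzkin elimination. In particular, suprema and infima preserve both properties. In a semialgebraic family of subsets of $\mathbb{R}$, every member is a union of a bounded number of points and intervals.
\end{enumerate}

\section{An Optimal Protocol for Half-Duplex Networks}\label{s3}

The \emph{knowledge set} $K_v$ of a node $v$ consists of the links that end at $v$ or at a node with a directed path to $v$. Only the gains of these links can influence what $v$ observes.

A \emph{local schedule} consists of a random variable $\omega$, independent of $H$, and a measurable rule $\sigma_v(\omega,H_{K_v})$ for the mode of each half-duplex node. Let $\lambda(\sigma|H)$ be the resulting probability of state $\sigma$. The schedule is in \emph{outage} if
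\begin{equation}\label{outage}
\sum_\sigma\lambda(\sigma|H)\log\Delta_{\Omega,\sigma}\le R(\Omega)
\quad\text{for some cut }\Omega .
\end{equation}
Let $P_O(\rho,\bR)$ be the infimum of the outage probability over local schedules. Let $\underline d(\br)$ and $\overline d(\br)$ be the lower and upper limits of $-\lg P_O(\rho,\br\log\rho)$.

A local schedule gives a protocol as follows. In a short preamble, the nodes pass quantized gains downstream. They then switch modes according to the schedule, using successive values of $\omega$. A listening node rounds its observations. A transmitting node sends a random function of its message and of everything it recorded in earlier blocks.

\begin{theorem}\label{t1}
For every network, every $\br$, every $\epsilon\in(0,1)$ and all large $\rho$,
\begin{equation}\label{sandwich}
\frac{\epsilon}{2}\,P_O\bigl(\rho,(1-\epsilon)\bR\bigr)\le P_E^*(\rho)\le P_O\bigl(\rho,(1+\epsilon)\bR\bigr).
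\end{equation}
The functions $s\mapsto\underline d(s\br)$ and $s\mapsto\overline d(s\br)$ are nonincreasing, continuous and at most $|E|$ for $s>0$. Hence $\underline d(\br)$ and $\overline d(\br)$ are also the lower and upper limits of $-\lg P_E^*(\rho)$.
\end{theorem}
\begin{proof}
See Section~\ref{p1}.
\end{proof}

Theorem~\ref{t1} does not yet determine the tradeoff. It leaves an optimization over measurable functions at each $\rho$, followed by a limit that is not known to exist. The next section removes both difficulties.

\section{The Optimal Tradeoff of Nested Networks}\label{s4}

We call a network \emph{nested} if the knowledge sets of its half-duplex nodes are totally ordered by inclusion. This holds whenever, of any two half-duplex nodes, one has a directed path to the other. Let
\[
K_1\subset\dots\subset K_k
\]
be the distinct knowledge sets, and call $k$ the number of \emph{levels}. Some examples follow.

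\begin{enumerate}
\item In the three channels of \cite{AES}, the partners hear each other. Thus $k=1$, for any numbers of antennas.
\item Suppose that the nodes, apart from any receive-only destinations, form a connected graph of two-way links. Then again $k=1$, whatever the graph.
\item A chain of clusters, each connected by two-way links and each heard by the next, is nested.
\item A network without half-duplex nodes is nested, with $k=0$.
\end{enumerate}

Let $\lambda_i$ denote a probability distribution on the modes of the half-duplex nodes with $K_v\subseteq K_i$. We say that $\lambda_i$ \emph{extends} $\lambda_{i-1}$ if it has $\lambda_{i-1}$ as a marginal. The distribution $\lambda_0$ is trivial, and $\lambda_k$ is a distribution on states. For a distribution $\lambda$ on states, define the following set of vectors $u=(u_{\Omega,\sigma})$:
\[
O(\lambda,\br)=\Bigl\{u:\ \sum_\sigma\lambda(\sigma)u_{\Omega,\sigma}\le r(\Omega)\text{ for some cut }\Omega\Bigr\}.
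\]

\begin{theorem}\label{t2}
There is an algorithm that, given a nested network with $k$ levels, constructs bounded nonnegative semilinear functions
\[
c_1(\gamma_1),\quad c_2(\gamma_2,\gamma_1),\quad\dots,\quad c_{k+1}(\gamma_{k+1},\gamma_k)
\]
on finite-dimensional cubes, with the following property. For every $\br$, the limit $d^*(\br)$ exists and
\begin{equation}\label{main}
d^*(\br)=\inf_{\gamma_1}\sup_{\lambda_1}\cdots\inf_{\gamma_k}\sup_{\lambda_k}\ \inf_{\gamma_{k+1}\in O(\lambda_k,\br)}
\bigl[c_1+c_2+\dots+c_{k+1}\bigr],
\end{equation}
where $\lambda_i$ ranges over the extensions of $\lambda_{i-1}$.
\end{theorem}
\begin{proof}
See Section~\ref{p2}.
\end{proof}

Formula \eqref{main} describes a game between the fading and the nodes. The vector $\gamma_i$ lists the exponential orders of finitely many functions of the gains in $K_i$. The last vector $\gamma_{k+1}$ lists the orders of the determinants $\Delta_{\Omega,\sigma}$. The cost $c_i$ is the exponent of the conditional probability of $\gamma_i$. For one level, the formula reads
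\[
d^*(\br)=\inf_{\gamma}\Bigl[c_1(\gamma)+\sup_\lambda\ \inf_{u\in O(\lambda,\br)}c_2(u,\gamma)\Bigr].
\]
The fading first chooses what the nodes see, the nodes choose a schedule, and the fading then chooses what they cannot see. The content of the theorem is that finitely many exponents always suffice for this purpose, and that their costs can be computed.

\begin{corollary}\label{cor}
For a nested network, $d^*$ is a semialgebraic function, and an exact description of it can be computed. In particular, $d^*(\br)$ is an algebraic number whenever $\br$ is rational. If no node is half-duplex, then $d^*$ is piecewise linear with rational coefficients.
\end{corollary}
\begin{proof}
Eliminate the quantifiers in \eqref{main}. The only products of variables occur in $O(\lambda,\br)$, and they disappear when there is a single state.
\end{proof}

We add two remarks.

\begin{enumerate}
\item The evaluation of the outage exponent uses no property of the sets $K_v$ except that they are nested. We may therefore replace them all by $\emptyset$, or all by $E$. This computes, for \emph{every} network, the best outage exponent of static schedules and of globally informed schedules.

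\item Equality of semialgebraic functions is decidable. So for a nested network we can find exactly the rates at which the half-duplex constraint causes a loss, the question raised in \cite{AES}. We can likewise find the rates at which dynamic scheduling is necessary, the question raised in \cite{KOD}.
\end{enumerate}

\section{The Cooperative Multiple-Access Channel with a Cell-Site Array}\label{s5}

Consider $N\ge2$ single-antenna half-duplex users that all hear each other. Each sends a message with multiplexing gain $r\in(0,1)$ to a receive-only cell site with $M$ antennas. This network has one level. The users can learn the gains between them, but not their gains to the cell site. Put $\bar r=1-r$ and
\begin{equation}\label{fdef}
f(r)=\min\bigl\{(N-1)\bar r,\ (N-1/\bar r)^+\bigr\}.
\end{equation}

We propose the following schedule. Let $h_{ij}$ be the gain from user $i$ to user $j$, and define
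\[
\kappa_{ij}=\min\bigl\{1,(-\lg|h_{ij}|^2)^+\bigr\},\qquad
\kappa_i=\sum_{j\ne i}\kappa_{ij},\qquad \kappa=\sum_i\kappa_i .
\]
If $\kappa\ge f(r)$, all users transmit all the time. Otherwise the users listen one at a time, user $j$ for a fraction
\begin{equation}\label{tau}
\tau_j=\frac{(1-\kappa_j)^+}{M\bar r}
\end{equation}
of the codeword, and all of them transmit for the remaining time. Thus a user who is heard poorly by the others spends less time listening.

\begin{theorem}\label{t3}
For every $M$, we have $d^*(r)\le M\bar r+f(r)$. Equality holds, with the schedule above, if
\begin{equation}\label{cond}
M\ge\max\{N/\bar r,\ N+1+2/\bar r^{\,2}\},
\end{equation}
or if $\bar r\le1/N$ and $M\ge N$. In particular, for $M\ge3N^2$,
\[
d^*(r)=\begin{cases}
(M+N-1)(1-r), & 0<r\le\frac{N-2}{N-1},\\[2pt]
M(1-r)+N-\frac1{1-r}, & \frac{N-2}{N-1}\le r\le\frac{N-1}{N},\\[2pt]
M(1-r), & \frac{N-1}{N}\le r<1.
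\end{cases}
\]
If the users are full-duplex and $M\ge N+1$, the optimal DMT is $(M+N-1)(1-r)$ for all $r$.
\end{theorem}
\begin{proof}
See Section~\ref{p3}.
\end{proof}

The first branch is the full-duplex tradeoff. The third is the tradeoff without cooperation \cite{TVZ}. The loss has a simple cause. The users do not know which of them has a faded link to the cell site, so they must protect everyone, and every listening interval takes transmission time from the listener. For $M\ge N+1$, the theorem shows that no protocol attains the full-duplex tradeoff at any $r>(N-2)/(N-1)$.

\section{Conclusions}\label{s6}

We have reduced the optimal DMT of every nested half-duplex network to a finite min-max formula that can be constructed and solved exactly. This covers arbitrary connected topologies of two-way links, arbitrary antenna numbers and asymmetric rates. For the cooperative multiple-access channel with a large array, we obtained the tradeoff in closed form.

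The results have several limits. The algorithm relies on repeated quantifier elimination, so it is not practical for large networks. Theorem~\ref{t2} does not apply when two half-duplex nodes have incomparable knowledge, as in the parallel network of \cite{KOD}. We have not treated destinations that want different messages. Finally, the protocol uses long codewords to pass channel descriptions over weak links. If the delay is bounded, or such descriptions are forbidden, our tradeoffs remain valid as upper bounds.

\section{Appendix}

Below, $C$ denotes a constant that does not depend on $\rho$ or on the gains. Its value may change from line to line.

\subsection{Proof of Theorem~\ref{t1}}\label{p1}

In this proof, constants depend only on the network. Let $a$ be the total number of antennas.

\paragraph{Lower bound.}
Fix a protocol of length $l$. Let $\omega$ consist of its seed, the messages, all noise samples and a uniform time index. A link from $u$ to $v$ implies $K_u\subseteq K_v$. By induction on time, for fixed $\omega$ the observations and actions of $v$ depend on $H$ only through $H_{K_v}$. The modes at the selected time therefore form a local schedule $\lambda$.

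Fix $H$ and a cut $\Omega$. Let $\mathcal I$ be the mutual information between the messages in $\Omega$ and the observations outside $\Omega$, given the seed and the other messages. Let $\sigma_t$ be the state at time $t$. Let $Q_{t,\sigma}$ be the second-moment matrix of the inputs in $\Omega$, given $\sigma_t=\sigma$. The state has entropy at most $|V|$, so the cut-set argument gives
\[
\mathcal I\le\sum_{t=1}^l\Bigl[|V|+\sum_\sigma\Pr(\sigma_t=\sigma)\log\det\bigl(I+H_{\Omega,\sigma}Q_{t,\sigma}H_{\Omega,\sigma}^\dagger\bigr)\Bigr].
\]
The determinant is at most $\Delta_{\Omega,\sigma}(1+\operatorname{tr}Q_{t,\sigma}/\rho)^a$, and the average of $\operatorname{tr}Q_{t,\sigma}$ is at most $a\rho$. By Jensen's inequality,
\[
\mathcal I/l\le\sum_\sigma\lambda(\sigma|H)\log\Delta_{\Omega,\sigma}+C .
\]
Suppose that \eqref{outage} holds for this cut at rates $(1-\epsilon)\bR$. Fano's inequality then shows that a destination outside $\Omega$ errs with conditional probability at least $\epsilon-C/R(\Omega)$. This is at least $\epsilon/2$ for large $\rho$. Averaging over $H$ gives the left side of \eqref{sandwich}.

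\paragraph{Upper bound.}
Fix $\rho$, a local schedule and $\eta>0$. We first make the schedule finite. By the law of large numbers, we can fix values $\omega_1,\dots,\omega_n$ whose empirical state distribution approximates $\lambda(\cdot|H)$ in probability. Each rule $\sigma_v(\omega_t,\cdot)$ can then be approximated in probability by a function of finely quantized gains.

We obtain a finite quantizer $h\mapsto\hat h$ and states $\sigma_1,\dots,\sigma_n$ in which the mode of $v$ depends only on $\hat H_{K_v}$. With probability at least $1-\eta$, they satisfy $|h_e-\hat h_e|^2\le1/\rho$ for every link, and
\begin{equation}\label{approx}
\frac1n\sum_{t=1}^n\log\hat\Delta_{\Omega,\sigma_t}\ge\sum_\sigma\lambda(\sigma|H)\log\Delta_{\Omega,\sigma}-1
\end{equation}
for every cut. Here $\hat\Delta$ is computed from $\hat H$.

In the preamble, the nodes take turns forwarding the quantized gains they know, for $|V|$ rounds, using repetition codes. Each gain is nonzero almost surely and is known at its receiver. A sufficiently long preamble therefore gives $\hat H_{K_v}$ to every node $v$, with probability at least $1-\eta$. Its length is fixed from now on. We condition on these good events, and on the absence of outage at rates $(1+\epsilon)\bR$.

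The data phase has $b$ blocks of $n$ symbols, and each block uses the states $\sigma_1,\dots,\sigma_n$. A listening antenna records $[Y]$, its observation rounded to the nearest Gaussian integer. In block $j$, node $v$ sends the entry of a random table indexed by its message and its records from earlier blocks. The tables for all nodes and blocks have independent $\mathcal{CN}(0,\rho)$ symbols.

Write each record as $[\hat HX]+z$, where $X$ is the vector of inputs and $z$ is a Gaussian integer. Then
\[
|z|\le|\text{noise}|+\rho^{-1/2}\|X\|_1+2 .
\]
The table entries actually used are independent Gaussian variables. By the law of large numbers, the sequence of all values $z$ has energy at most $Cbn$ with probability tending to one as $b\to\infty$. Call a sequence of Gaussian integers \emph{admissible} if it meets this bound. Weighting each sequence by $e^{-\|z\|^2}$ shows that there are at most $2^{Cbn}$ admissible sequences.

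Fix a destination. Let $A$ consist of this node and all nodes with a directed path to it. Every source lies in $A$, since otherwise the cut $V\setminus A$ would be in outage. The destination knows the quantized gains and the modes in $A$. A message tuple $w'$ and an admissible sequence $z'$ therefore determine a simulated run of this subnetwork. The destination accepts $w'$ if it agrees with its own message, if any, and some $z'$ reproduces its own records. The true tuple is accepted with probability tending to one.

Fix $z'$ and a tuple $w'$ that is wrong on a nonempty set $T$ of sources. Condition on the true run, which leaves the unused table entries independent. Let $\Omega_j\subset A$ be the set of nodes whose table index for block $j$ differs between the two runs, for $1\le j\le b+1$. These sets increase with $j$ and contain $T$. If $(w',z')$ is accepted, they omit the destination. There are at most $(b+2)^{|V|}$ such chains, and each has $\Omega_{j+1}=\Omega_j$ for at least $b-|V|$ blocks.

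In such a block, the nodes of $A\setminus\Omega_j$ have the same inputs and records in both runs. The simulated inputs $X'$ of $\Omega_j$ are fresh Gaussian variables. Put $\Omega=\Omega_j\cup(V\setminus A)$. This is a cut with $R(\Omega)\ge R(T)$, and no link enters $A$ from outside. At symbol $t$, equality of the records forces $\hat H_{\Omega,\sigma_t}X'$ into a fixed unit box. For any matrix $G$ and vector $y$,
\[
\mathbb E\,e^{-\|GX'-y\|^2}\le\det(I+\rho GG^\dagger)^{-1}.
\]
The box thus has probability at most $C/\hat\Delta_{\Omega,\sigma_t}$. By \eqref{approx}, the probability of accepting a wrong tuple is at most a constant, independent of $b$, times
\[
\sum_{T}2^{bnR(T)}\,2^{Cbn}\,(b+2)^{|V|}\,2^{-(b-|V|)n[(1+\epsilon)R(T)-C]} .
\]
For large $\rho$, this tends to zero as $b\to\infty$. Letting $\eta\to0$ and optimizing the schedule proves the right side of \eqref{sandwich}.

\paragraph{Continuity.}
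Monotonicity in $s$ is clear. If every $|h_e|^2\le1/\rho$, all determinants are bounded, so $\overline d\le|E|$.

The density of $\rho^{-\epsilon/2}H$ is at most $\rho^{\epsilon|E|}$ times that of $H$. Scaling the gains in this way is the same as replacing $\rho$ by $\rho^{1-\epsilon}$. Hence
\[
P_O(\rho,\bR)\ge\rho^{-\epsilon|E|}P_O(\rho^{1-\epsilon},\bR).
\]
For $d=\underline d$ and for $d=\overline d$, it follows that
\[
d\bigl(\br/(1-\epsilon)\bigr)\le d(\br)\le d\bigl(\br/(1-\epsilon)\bigr)+\epsilon|E| .
\]
This proves continuity. The last assertion follows from \eqref{sandwich}. \qed

\subsection{Proof of Theorem~\ref{t2}}\label{p2}

We first show that conditional probabilities are governed by finitely many exponents. We then apply this fact once for each level. Throughout, $B=|E|+1$ and $\rho\ge2$.

\subsubsection*{Step 1: a semialgebraic substitute for volume}

For $A\subseteq[-1,1]^n$ and $0<t\le2$, let $A_t$ be the set of $y'\in[-1,1]^{n-1}$ for which the fiber $\{y_n:(y',y_n)\in A\}$ contains an interval of length $t$. Define recursively
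\[
w(A)=\sup_{0<t\le2}t\,w(A_t).
\]
In dimension zero, $w$ is $1$ for a nonempty set and $0$ for the empty set. If $A$ varies in a semialgebraic family, then $w(A)$ is a semialgebraic function of the parameters, with a computable description.

\begin{lemma}\label{l1}
For every semialgebraic family of sets $A\subseteq[-1,1]^n$, there is a constant $C$ such that, for all members and all $\delta\in(0,1/2]$,
\[
w(A)\le\vol(A)\le C\bigl(\log(1/\delta)\bigr)^n\bigl(w(A)+\delta\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The first inequality follows from $\vol(A)\ge t\vol(A_t)$.

For the second, every fiber has at most $\nu$ components, where $\nu$ depends only on the family. Its measure is at most $\nu\ell(y')$, where $\ell(y')$ is the length of its longest component. If $\ell(y')>\delta$, some $t\in\{1,1/2,1/4,\dots\}$ with $t\ge\delta/2$ satisfies $t<\ell(y')\le2t$. Then $y'\in A_t$. Summing over these values of $t$ gives
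\[
\vol(A)\le\nu\Bigl(2^{n-1}\delta+\sum_t2t\vol(A_t)\Bigr).
\]
The sets $A_t$ form a semialgebraic family, and the sum has $O(\log(1/\delta))$ terms. Apply the induction hypothesis and the inequality $t\,w(A_t)\le w(A)$.
\end{proof}

\subsubsection*{Step 2: averaging over a block of gains}

A \emph{gauge} is a semialgebraic vector function $g(x,\rho)$, with $x$ in a cube, whose entries lie in $[\rho^{-L},\rho^L]$ for a known integer $L$. We apply $\lg$ to vectors entry by entry.

\begin{lemma}\label{l2}
Let $g(x,y,\rho)$ be a gauge, and let $y$ be uniform on $[-1,1]^n$. One can compute a gauge $g'(x,\rho)$ and a semilinear function $c(\gamma,\gamma')$ with values in $[0,B]$ that have the following property.

Take any sequence of pairs $(x,\rho)$ with $\rho\to\infty$ and $\lg g'(x,\rho)\to\gamma'$. For every $\gamma$ with entries in $[-L,L]$ and every $\eta>0$, there are arbitrarily small open boxes $U\ni\gamma$ such that
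\begin{equation}\label{box}
\lim\min\bigl\{B,\,-\lg\Pr\nolimits_y\bigl(\lg g(x,y,\rho)\in U\bigr)\bigr\}
\end{equation}
exists and lies in $[c(\gamma,\gamma')-\eta,\ c(\gamma,\gamma')]$.
\end{lemma}
\begin{proof}
For vectors $T$ and $T'$, let $A=\{y:T<g(x,y,\rho)<T'\}$. The condition $w(A)>\tau$ is semialgebraic in $(x,\rho)$ and $Z=(T,T',\tau)$. It is therefore decided by the signs of finitely many computable polynomials
\[
p_i=\sum_m p_{i,m}(x,\rho)\,Z^m ,
\]
where $m$ ranges over a finite set of multi-indices. We will substitute $Z=\rho^\zeta$ with $\zeta=(\theta,\theta',-\beta)$. Here $\theta$ and $\theta'$ have entries in $[-L-1,L+1]$, and $0\le\beta\le B$. Choose an integer $L'$ greater than $2|m\cdot\zeta|$ for all these $m$ and $\zeta$.

For each pair $(i,m)$, give $g'$ the two entries
\[
\rho^{\operatorname{sign}p_{i,m}}
\qquad\text{and}\qquad
\max\Bigl\{\rho^{-L'},\ \frac{|p_{i,m}|}{\max_{m'}|p_{i,m'}|}\Bigr\},
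\]
where $0/0=1$. Along the given sequence, the first entry shows that the sign of $p_{i,m}$ is eventually constant and can be read from $\gamma'$. Let $\gamma'_{i,m}$ be the limiting exponent of the second entry.

Call $\zeta$ \emph{generic} if, for each $i$, the numbers $\gamma'_{i,m}+m\cdot\zeta$ are distinct. For generic $\zeta$, consider the $m$ that maximizes this number. Since $\max_m\gamma'_{i,m}=0$, the choice of $L'$ ensures that its coefficient is eventually not truncated. Its term therefore dominates the others, and $p_i$ eventually has the sign of $p_{i,m}$. This also holds when all the coefficients vanish.

Thus, for generic $\zeta$, the inequality $w(A)>\rho^{-\beta}$ is either eventually true or eventually false. Which case occurs is decided by a computable semilinear condition on $(\zeta,\gamma')$. In the first case we say that $\zeta$ is \emph{accepted}.

Call the box $U=(\theta,\theta')$ \emph{regular} if $\zeta$ is generic for some $\beta$. It is then generic for all but finitely many $\beta$. Only finitely many hyperplanes in $(\theta,\theta')$ are excluded, so regular boxes are dense. For a regular box, put
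\[
b(U,\gamma')=\inf\Bigl(\{B\}\cup\bigl\{\beta\in(0,B):\zeta\text{ is generic and accepted}\bigr\}\Bigr).
\]
By the previous paragraph, and because $w(A)\le2^n$, we have $\min\{B,-\lg w(A)\}\to b(U,\gamma')$. Lemma~\ref{l1} with $\delta=\rho^{-B-1}$ shows that \eqref{box} has the same value.

Finally, let $c(\gamma,\gamma')$ be the supremum of $b(U,\gamma')$ over the regular boxes containing $\gamma$. This function is semilinear and computable. The value of \eqref{box} can only increase as $U$ shrinks, which proves the claim.
\end{proof}

\subsubsection*{Step 3: a recursion for the best schedule}

We may replace the Gaussian law by the uniform law on the cube in which the real and imaginary parts of all gains lie in $[-1,1]$. Indeed, the Gaussian density is bounded below on this cube, so the uniform value of $P_O$ is at most $C$ times the Gaussian value.

Conversely, take a schedule for the uniform law and apply it to $H/\ln\rho$. For large $\rho$, the determinants of $H$ are at least those of $H/\ln\rho$. The density of $H/\ln\rho$ is at most $(C\ln\rho)^{2|E|}$, and this matrix leaves the cube with probability smaller than any power of $1/\rho$. The two laws therefore give the same $\underline d$ and $\overline d$. We use the uniform law from now on.

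To avoid the discontinuity of the outage indicator, fix $\Lambda>0$ and define
\[
F(u,\lambda)=\min\Bigl\{B,\ \Lambda\Bigl(\min_\Omega\Bigl[\sum_\sigma\lambda(\sigma)u_{\Omega,\sigma}-r(\Omega)\Bigr]\Bigr)^+\Bigr\}.
\]
Let $P^\Lambda$ be the infimum of $\mathbb E\,\rho^{-F(\lg\Delta,\lambda(\cdot|H))}$ over local schedules, where $\Delta=(\Delta_{\Omega,\sigma})$. If $\Lambda\epsilon\min_vr_v\ge B$, then $F=B$ whenever there is no outage at rates $(1+\epsilon)\bR$. Also, $F=0$ in outage at rates $\bR$. Hence
\begin{equation}\label{soft}
P_O(\rho,\bR)\le P^\Lambda\le P_O\bigl(\rho,(1+\epsilon)\bR\bigr)+\rho^{-B}.
\end{equation}

Let $x_i$ collect the gains in $K_i\setminus K_{i-1}$, where $K_0=\emptyset$, and let $x_{k+1}$ collect the remaining gains. Under a local schedule, the marginal $\lambda_i$ depends only on $x_{\le i}=(x_1,\dots,x_i)$.

Conversely, suppose that measurable functions $\lambda_i(x_{\le i})$ extend one another. They come from a local schedule: use $\omega$ to draw the modes level by level from the conditional distributions. A node at level $i$ knows $x_{\le i}$, so it can reproduce all the draws at earlier levels. This is where the nesting is used.

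Put $J_{k+1}=F(\lg\Delta,\lambda_{k+1})$, with the convention that the only extension of $\lambda_k$ is $\lambda_{k+1}=\lambda_k$. For $i=k+1,\dots,1$, define
\begin{align}
\tilde J_i(x_{\le i},\lambda_{i-1},\rho)&=\max_{\lambda_i\text{ extends }\lambda_{i-1}}J_i(x_{\le i},\lambda_i,\rho),\label{rec1}\\
J_{i-1}(x_{\le i-1},\lambda_{i-1},\rho)&=-\lg\mathbb E_{x_i}\,\rho^{-\tilde J_i(x_{\le i},\lambda_{i-1},\rho)} .\label{rec2}
\end{align}
These functions take values in $[0,B]$. They are Lipschitz in the distribution, uniformly in the gains. This holds for $F$, and \eqref{rec2} preserves it. So does \eqref{rec1}, because two marginals can be extended by the same conditional distribution without changing their distance in total variation.

The maxima therefore exist, and near-maximizers can be chosen measurably from a finite set of conditional distributions. Conditioning successively on $x_{\le k},\dots,x_{\le1}$ now gives
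\[
P^\Lambda=\rho^{-J_0(\rho)} .
\]

\subsubsection*{Step 4: the limit of the recursion}

The vector $g_{k+1}=\Delta$ is a gauge. For $i=k+1,\dots,1$, apply Lemma~\ref{l2} to $g_i$, with $y=x_i$. This produces a gauge $g_{i-1}(x_{\le i-1},\rho)$ and a function $c_i(\gamma_i,\gamma_{i-1})$. None of these depends on $\br$ or $\Lambda$.

The entries of $g_0$ are built from polynomials in $\rho$ alone. Thus $\gamma_0=\lim\lg g_0(\rho)$ exists and can be read from their degrees and leading coefficients. We substitute this integer vector into $c_1$. This completes the description of the algorithm.

Put $\Phi_{k+1}=F$, and define
\begin{align*}
\tilde\Phi_i(\gamma_i,\lambda_{i-1})&=\sup_{\lambda_i\text{ extends }\lambda_{i-1}}\Phi_i(\gamma_i,\lambda_i),\\
\Phi_{i-1}(\gamma_{i-1},\lambda_{i-1})&=\min\Bigl\{B,\ \inf_{\gamma_i}\bigl[c_i(\gamma_i,\gamma_{i-1})+\tilde\Phi_i(\gamma_i,\lambda_{i-1})\bigr]\Bigr\}.
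\end{align*}
We prove the following claim by downward induction on $i$.

\medskip\noindent\emph{Claim.} Along every sequence of arguments in which $\rho\to\infty$, $\lg g_i\to\gamma_i$ and the distribution tends to $\lambda_i$, we have $J_i\to\Phi_i(\gamma_i,\lambda_i)$.
\medskip

For $i=k+1$, the claim holds because $F$ is continuous. Suppose that it holds for some $i\ge1$.

The corresponding statement then holds for $\tilde J_i$ and $\tilde\Phi_i$. For the upper bound, every subsequence of maximizers in \eqref{rec1} has a further subsequence that converges to an extension of the limiting distribution $\lambda_{i-1}$. For the lower bound, every extension of $\lambda_{i-1}$ is a limit of extensions along the sequence, obtained by keeping its conditional distribution fixed.

Now fix a sequence of arguments of $J_{i-1}$ with limits $(\gamma_{i-1},\lambda_{i-1})$, and fix $\eta>0$. Every $\gamma$ has a neighborhood with the following property. Far enough along the sequence,
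\begin{equation}\label{local}
\bigl|\tilde J_i-\tilde\Phi_i(\gamma,\lambda_{i-1})\bigr|\le\eta
\quad\text{for every $x_i$ with $\lg g_i$ in the neighborhood.}
\end{equation}
Otherwise, a subsequence with suitable choices of $x_i$ would contradict the statement just proved. Inside this neighborhood, choose a box $U_\gamma$ as in Lemma~\ref{l2}.

Finitely many of these boxes cover the range of $\lg g_i$. By \eqref{box} and \eqref{local}, the box $U_\gamma$ contributes at most
\[
\rho^{-c_i(\gamma,\gamma_{i-1})-\tilde\Phi_i(\gamma,\lambda_{i-1})+2\eta+o(1)}
\]
to the expectation in \eqref{rec2}. Therefore $\liminf J_{i-1}\ge\Phi_{i-1}-2\eta$.

Conversely, if $c_i(\gamma,\gamma_{i-1})<B$, the same box contributes at least
\[
\rho^{-c_i(\gamma,\gamma_{i-1})-\tilde\Phi_i(\gamma,\lambda_{i-1})-\eta-o(1)} .
\]
Since $J_{i-1}\le B$ in any case, we get $\limsup J_{i-1}\le\Phi_{i-1}+\eta$. Letting $\eta\to0$ proves the claim.

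In particular, $-\lg P^\Lambda$ converges to $\Phi_0(\gamma_0,\lambda_0)$. We denote this number by $W_\Lambda(\br)$.

\subsubsection*{Step 5: returning to the outage event}

Let $\Lambda\epsilon\min_vr_v\ge B$. By \eqref{soft} and the bound $\overline d<B$,
\begin{equation}\label{last}
\overline d\bigl((1+\epsilon)\br\bigr)\le W_\Lambda(\br)\le\underline d(\br).
\end{equation}
Letting $\epsilon\to0$ and using Theorem~\ref{t1} gives $\overline d=\underline d=d^*$. Thus the limit defining the DMT exists.

Let $W(\br)$ be the minimum of $B$ and the right side of \eqref{main}. All costs are nonnegative, so the inner truncations at $B$ in Step~4 can be moved to the outside. Thus $W_\Lambda$ is obtained from $W$ by dropping the constraint $\gamma_{k+1}\in O(\lambda_k,\br)$ and adding the penalty $F$.

The penalty is $0$ on $O(\lambda_k,\br)$ and is $B$ outside $O(\lambda_k,(1+\epsilon)\br)$. Hence
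\[
W\bigl((1+\epsilon)\br\bigr)\le W_\Lambda(\br)\le W(\br).
\]
Combining this with \eqref{last}, once at $\br$ and once at $\br/(1+\epsilon)$, gives
\[
d^*\bigl((1+\epsilon)\br\bigr)\le W(\br)\le d^*\bigl(\br/(1+\epsilon)\bigr).
\]
By continuity, $W=d^*$. Since $d^*<B$, the truncation is inactive, and \eqref{main} follows. \qed

\subsection{Proof of Theorem~\ref{t3}}\label{p3}

Let $g_i\in\mathbb C^M$ be the vector of gains from user $i$ to the cell site. A local schedule does not depend on these vectors. We write $f=f(r)$.

\paragraph{Upper bound.}
With probability $\doteq\rho^{-(M+N-1)\bar r}$, all links leaving user $1$ have squared gain at most $\rho^{r-1}$. The cut $\{1\}$ then has value at most $r\log\rho+C$ under any schedule. By continuity in $r$, we get $d^*(r)\le(M+N-1)\bar r$. This settles the case $\bar r\ge1/(N-1)$, and it also holds for full-duplex users.

For $\bar r<1/(N-1)$, we define weights $w_i>0$ and numbers $\xi_i\in[0,\bar r]$. For $i\ge2$, put $w_i=1$ and $\xi_i=\bar r$. If $\bar r\le1/N$, make the same choice for $i=1$. Otherwise put
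\[
w_1=\frac{(N-1)\bar r}{r},\qquad \xi_1=\frac{r-(N-2)\bar r}{w_1}.
\]
In both cases, direct substitution gives
\begin{equation}\label{weights}
(N-1)(\bar r-\xi_1)=f,\qquad \sum_{i\ne j}w_i\xi_i\le rw_j\quad\text{for every }j .
\end{equation}
Consider the event that $|h_{ij}|^2\le\rho^{r+\xi_i-1}$ for all $i\ne j$. Its probability is $\doteq\rho^{-f}$.

For a state with listening set $\mathcal L$, define
\[
v_i(\mathcal L)=\begin{cases}0,& i\in\mathcal L,\\ r,&\mathcal L=\emptyset,\\ r+\xi_i,&\text{otherwise.}\end{cases}
\]
On our event, if also $\|g_i\|^2\le\rho^{r-1}$, the cut $\{i\}$ has value at most $v_i(\mathcal L)\log\rho+C$ in this state. Moreover,
\[
\sum_iw_i\bigl(v_i(\mathcal L)-r\bigr)\le0
\]
for every $\mathcal L$. This is immediate for $\mathcal L=\emptyset$. Otherwise it follows from \eqref{weights} with any $j\in\mathcal L$.

Hence, under any schedule, some user $i$ has average $v_i$ at most $r$. This user can be chosen as a function of the inter-user gains alone. With conditional probability $\doteq\rho^{-M\bar r}$, it also satisfies $\|g_i\|^2\le\rho^{r-1}$. There is then an outage at multiplexing gain $(1+\epsilon)r$, for large $\rho$. Continuity gives $d^*(r)\le M\bar r+f$.

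\paragraph{Achievability.}
We have $\mathbb E\,\rho^{\kappa_{ij}}=O(\log\rho)$, and so $\mathbb E\,\rho^\kappa\mathrel{\dot\le}1$. It therefore suffices to show that, uniformly in the inter-user gains, each cut has conditional outage exponent at least $M\bar r+f-\kappa$.

Let $G$ be an $m\times s$ standard complex Gaussian matrix with $s\le m$. Then $\det(G^\dagger G)$ is a product of independent gamma variables with shapes $m,\dots,m-s+1$. Consequently,
\begin{equation}\label{moment}
\mathbb E\det(I+\rho G^\dagger G)^{-p}=O(\rho^{-ps})\qquad\text{for }0<p<m-s+1 .
\end{equation}

Consider a cut $S$ of $s$ users, and keep only the cell-site rows of its matrices. The average number of transmitting users in $S$ is $s-\tau(S)$, where $\tau(S)=\sum_{j\in S}\tau_j$. Apply Markov's inequality, then H\"older's inequality across the states, and then \eqref{moment}. Letting $p$ increase to $M-s+1$ shows that the conditional outage exponent is at least
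\begin{equation}\label{cutexp}
(M-s+1)\bigl(s\bar r-\tau(S)\bigr).
\end{equation}

Suppose first that $\kappa\ge f$, so that nobody listens. Since $s(M-s+1)\ge M$ for $1\le s\le M$, the exponent \eqref{cutexp} is at least $M\bar r\ge M\bar r+f-\kappa$. This covers in particular the case $\bar r\le1/N$, where $f=0$.

Now suppose that $\delta=f-\kappa>0$ and that \eqref{cond} holds. The total listening time $\theta=\sum_j\tau_j$ is at most $N/(M\bar r)\le1$, so the schedule is feasible.

For $s\ge2$, we have $\tau(S)\le s/(M\bar r)$ and $s(M-s+1)\ge2(M-1)$. Thus \eqref{cutexp} is at least
\[
2(M-1)\Bigl(\bar r-\frac1{M\bar r}\Bigr)\ge\bar r\Bigl(2M-2-\frac2{\bar r^{\,2}}\Bigr)\ge(M+N-1)\bar r\ge M\bar r+f .
\]

It remains to treat a cut $\{i\}$. Put $\alpha=\lg(1+\rho\|g_i\|^2)$ and $m_i=\max\{1,\kappa_i\}$. When nobody listens, the cut has normalized value $\alpha$. When user $j\ne i$ listens, it has normalized value at least $1-\kappa_{ij}$. By \eqref{tau}, its average value is at least
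\begin{equation}\label{single}
(1-\theta)\alpha+\theta-\tau_i-\frac{\kappa_i}{M\bar r}=(1-\theta)\alpha+\theta-\frac{m_i}{M\bar r}.
\end{equation}

We next check that
\begin{equation}\label{key}
M\bar r\theta-m_i/\bar r\ge\delta .
\end{equation}
Here $M\bar r\theta=\sum_j(1-\kappa_j)^+$. If $\kappa_i\le1$, the left side of \eqref{key} is at least $N-\kappa-1/\bar r\ge\delta$, by \eqref{fdef}. If $\kappa_i>1$, it is at least
\[
N-1-(\kappa-\kappa_i)-\frac{\kappa_i}{\bar r}\ \ge\ \frac{(N-1)\bar r-\kappa}{\bar r}\ \ge\ \delta ,
\]
where we used $\kappa_i\le\kappa$ and \eqref{fdef}.

In outage, \eqref{single} is at most $r$. Together with \eqref{key}, this gives
\[
M(1-\theta)(1-\alpha)\ge M\bar r-m_i/\bar r\ge M\bar r(1-\theta)+\delta .
\]
Outage is therefore impossible if $\theta=1$. Otherwise it requires $M(1-\alpha)\ge M\bar r+\delta$. Since $\Pr(\|g_i\|^2\le t)\le t^M$, this event has probability at most $\rho^{-M\bar r-\delta}$, as required.

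If $M\ge3N^2$ and $\bar r>1/N$, then \eqref{cond} holds, because $2N^2+N+1\le3N^2$. Evaluating \eqref{fdef} gives the three branches.

\paragraph{Full-duplex users.}
A cut with $s$ users now has a Gaussian matrix with $M+N-s$ rows and $s$ columns. By \eqref{moment}, its outage exponent is at least $s(M+N-2s+1)\bar r$. This expression is concave in $s$. For $M\ge N+1$, it is at least $(M+N-1)\bar r$ at both $s=1$ and $s=N$. It therefore meets the upper bound proved above. \qed

\end{document}
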